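# Exact dynamical exponent and Kibble-Zurek law in the one-dimensional p-wave-paired Aubry-André-Harper model

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the transition between the gapped critical phase and the gapless localized phase of the p-wave-paired Aubry-André-Harper chain, whose dynamical exponent has been known from numerical fits. First, we obtain this exponent in closed form, $z=\ln[(\varphi^4+\sqrt{\varphi^8+4\varphi^3})/2]/\ln\varphi^3\approx1.38872$, where $\varphi$ is the golden ratio. It is the same for every positive pairing amplitude. Then we determine the quasiparticle energies on both sides of the transition up to constant factors. The gap exponent is exactly $1$ throughout the localized phase, so its reported continuous variation between two plateaus is a finite-size crossover. Finally, for equal hopping and pairing, we prove matching upper and lower bounds on the defect density after a one-way quench. They give the Kibble-Zurek exponent $1/(1+z)\approx0.41863$ without the adiabatic-impulse approximation.

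## I. Introduction

A system driven through a continuous transition in a time $\tau$ is left with defects. In one dimension the Kibble-Zurek (KZ) mechanism predicts a density $n_{\rm ex}\sim\tau^{-\nu/(1+\nu z)}$ [1]. For the uniform Ising chain this law can be derived mode by mode [2]. Without translation invariance it is usually inferred from the adiabatic-impulse approximation and tested numerically.

Quasiperiodic modulation can change the exponents themselves. Ising chains whose modulated couplings pass through zero have critical points intermediate between the clean and random ones. Their dynamical exponents have been estimated from the wandering of the couplings, from approximate decimation and from numerics [3–5]. An analytic value was found for a tuned case with no wandering [4].

The p-wave-paired Aubry-André-Harper (AAH) model has such a transition at $V_c=J+\Delta$ [6]. Numerical studies gave $\nu\simeq1$ and $z\simeq1.388$ [7,8]. Zhang, Kou and Li [9] then reported that the gap exponent varies continuously with $\delta=(V-V_c)/V_c$ in the localized phase, between plateaus at $1.388$ and $1$. They also fitted the KZ exponent $0.420\pm0.008$ for slow quenches.

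Here we derive exact results for these quantities. Let $\varphi=(1+\sqrt5)/2$ and

$$\Lambda=\frac{\varphi^4+\sqrt{\varphi^8+4\varphi^3}}{2},\qquad z=\frac{\ln\Lambda}{3\ln\varphi}\approx1.38872. \tag{1}$$

We write $X\lesssim Y$ for $X\le CY$ with a constant $C$, and $X\asymp Y$ when both directions hold. For all $J,\Delta>0$ we prove that the $n$-th quasiparticle energy of a Fibonacci ring of $L$ sites obeys, for $3\le n\le L$,

$$\omega_n\asymp\begin{cases}(n/L)\,(n/L+\delta)^{z-1},&\delta\ge0,\\ (n/L+|\delta|)^{z},&\delta\le0.\end{cases} \tag{2}$$

For $\Delta=J$ we prove that a slow linear ramp from the localized phase to $V=0$ leaves, in the thermodynamic limit,

$$n_{\rm ex}\asymp\tau^{-1/(1+z)}. \tag{3}$$

The derivation builds on several earlier ideas. The exponent reduces to the growth rate of sums of squared sine products, whose renormalization was studied in Ref. [10]. Aistleitner and Borda [11] proved that such rates exist for quadratic irrationals and left their evaluation open. That these sums transform through a finite matrix of quantum-dilogarithm integrals is an idea of Garoufalidis and Zagier [12]. The reduction of such integrals to finite sums at quadratic irrationals follows the method of Radchenko and Wheeler [13].

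Section II introduces the model. Section III proves Eqs. (1) and (2), Sec. IV proves Eq. (3), and Sec. V concludes.

## II. Model Hamiltonian

The Hamiltonian is

$$H=\sum_{j=1}^{L}\left[(-Jc^\dagger_{j+1}c_j+\Delta c^\dagger_{j+1}c^\dagger_j+\text{h.c.})+VW_jc_j^\dagger c_j\right],\qquad W_j=2\cos(2\pi\gamma j+\phi),$$

on a ring with $L=F_N$ and $\gamma=F_{N-1}/F_N$, where $F_N$ is a large Fibonacci number. We set $J+\Delta=1$, so that $V=1+\delta$, and write $b=J-\Delta$.

In terms of the sum and difference of the Bogoliubov amplitudes, the Bogoliubov-de Gennes equation reads $i\dot v=\mathcal Hv$, with $v=(v^1,v^2)$ and

$$\mathcal H=\begin{pmatrix}0&A^T\\A&0\end{pmatrix},\qquad A=VW-T-bT^{-1},\qquad (T\psi)_j=\psi_{j+1}.$$

The energies $\omega_1\le\dots\le\omega_L$ are the singular values of $A$. The gap used in Ref. [9] is $\Delta_g=2(\omega_1+\omega_2)$.

All constants are uniform in $L$, in $\phi$, and in $V$ within a fixed compact subset of $(|b|,\infty)$. For $b=0$ the range $0\le V\le1/4$ may be included, because there $\omega_n\in[1/2,3/2]$. For each $L$ we discard finitely many degenerate phases $\phi$. The spectral bounds extend to them by continuity.

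Put $q=e^{2\pi i\gamma}$. Since the continued fraction of $\gamma$ consists of ones,

$$|1-q^m|\gtrsim1/m,\qquad 0<m<L. \tag{4}$$

We will use a factorization related to the chiral gauge and to the intertwiners of the almost Mathieu operator [14]. Write $W=U+U^{-1}$ with $U=\mathrm{diag}(e^{i\phi}q^j)$, so that $TU=qUT$. For $|\rho|<1$ define

$$Y=U^{-1}T^{-1},\qquad \ln g(Y)=-\sum_{0<n<L/2}\frac{\rho^nY^n}{n(1-q^{-2n})},\qquad G_1=g(Y/q)^{-1},\quad G_2=g(Y).$$

By Eq. (4), $G_1^{\pm1}$ and $G_2^{\pm1}$ are bounded uniformly in $L$. We have $U^{-1}Y=(Y/q)U^{-1}$ and $TY=(Y/q)T$, so the map $X\mapsto G_1XG_2$ fixes $U^{-1}$ and $T$. It sends $U$ to $Ug(Y)/g(Y/q^2)=U(1-\rho Y)+O(|\rho|^{L/2})$. Hence, for any $a$,

$$G_1(W-aT)G_2=W-aT-\rho T^{-1}+O(|\rho|^{L/2}). \tag{5}$$

The same identity holds for an antiperiodic shift, and with $T$ and $T^{-1}$ exchanged.

## III. Dynamical exponents

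### A. Dynamical exponent at $\Delta=J$

#### 1. The double sine function

For $\alpha\in[1/5,1/4]$ let $Q=(1+\alpha)/2$ and $h=(1-\alpha)/2$. The centered double sine function is

$$s(x)=S_2(Q+x\,|\,1,\alpha)=\exp\int_0^\infty\left(\frac{\sinh2xt}{2\sinh t\,\sinh\alpha t}-\frac{x}{\alpha t}\right)\frac{dt}{t},\qquad|\mathrm{Re}\,x|<Q.$$

We use the following known properties [15]. The function continues holomorphically to $\mathbb C\setminus[Q,\infty)$ and is analytic in $\alpha$. It satisfies

$$s(x)s(-x)=1,\qquad s(x-p'/2)=2\cos(\pi x/p)\,s(x+p'/2),\qquad\{p,p'\}=\{1,\alpha\}. \tag{6}$$

The product $s(x)e^{\mp i\pi x^2/2\alpha}$ stays bounded as $\mathrm{Im}\,x\to\pm\infty$ with $|\mathrm{Re}\,x|\le2|\mathrm{Im}\,x|$, uniformly for $\alpha$ in a complex neighborhood of our interval. For $|\lambda|<c<Q$, the hyperbolic beta integral [16] is

$$\int_{\mathbb R}e^{2\pi\lambda x/\alpha}s(c+ix)s(c-ix)\,dx=\sqrt\alpha\,s(2c-Q)\,s(Q-c+\lambda)\,s(Q-c-\lambda). \tag{7}$$

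Equation (6) implies

$$s(y+h)=-2\sin(\pi y)\,s(y+Q),\qquad s(y-h)=-2\sin(\pi y/\alpha)\,s(y+Q). \tag{8}$$

It also gives $s(h)^2=\alpha$, $s(1/2)s(-\alpha/2)=1$ and $2\cos(\pi\alpha/2)s(\alpha)=1$.

#### 2. An exact block transformation

For levels $k\ge0$ with $N-3k\ge5$, define

$$L_k=F_{N-3k},\qquad\alpha_k=F_{N-3k-3}/F_{N-3k},\qquad\ell_k=L/L_k\asymp\varphi^{3k}.$$

Then $1/\alpha_k=4+\alpha_{k+1}$, $\alpha_k\in[1/5,1/4]$, and $\alpha_k=\alpha_*+O(L_k^{-2})$ with $\alpha_*=\varphi^{-3}$. Let $s_k$ denote $s$ at $\alpha=\alpha_k$, and let $w(x)=4\cos^2\pi x$.

Since $2\gamma=1+\alpha_0$, we can write

$$W_j^2=w(x_j+\alpha_0/2)=4\sin^2\pi y_j.$$

Here $x_{j+1}\equiv x_j+\alpha_0$ and $y_j\equiv x_j+\alpha_0/2-1/2$, both reduced modulo $1$ to $(-1/2,1/2)$. A *block* is a maximal run of sites on which $x_j$ increases. It has four or five sites.

Inside a block, Eq. (6) gives $W_j^2=s_0(x_j)^2/s_0(x_{j+1})^2$. A site ends a block exactly when $|y_j|<\alpha_0/2$. In that case $x_j=y_j+h$ and $x_{j+1}=y_j-h$, so Eq. (8) gives

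$$W_j^2=\frac{s_0(x_j)^2}{s_0(x_{j+1})^2}\,4\sin^2(\pi y_j/\alpha_0).$$

Give each block the coordinate $x'\equiv-x_j/\alpha_0$, which is the same for all its sites. It advances by $\alpha_1$ from one block to the next, and the associated $y'$ equals $-y_j/\alpha_0$ at the last site. The blocks therefore form a ring of the same kind, with $L_1$ sites.

We iterate this $k$ times. Call the resulting blocks *$k$-blocks* and their last sites $j_r$ *$k$-sites*. Let $x_j^{(i)}$ be the coordinate of the $i$-block containing $j$. Then

$$m_j=\prod_{i<k}s_i(x_j^{(i)})^{-2},\qquad W_j^2=\frac{m_{j+1}}{m_j}\times\begin{cases}\hat W_r^2,&j=j_r,\\1,&\text{otherwise,}\end{cases} \tag{9}$$

where $\hat W$ is the AAH potential of the ring of size $L_k$, with some phase. Three facts follow.

**(i)** A site is a $k$-site exactly when $|y_j|<1/2\ell_k$. In particular $|W_j|\lesssim1/\ell_k$ there.

**(ii)** We have $j_r=r\ell_k+j_*+O(\ell_k)$ with $j_*$ independent of $r$. Indeed, the $r$-th $(i+1)$-block ends with the $i$-block numbered $r/\alpha_i+\text{const}+O(1)$, and the errors sum geometrically.

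**(iii)** We have $m_j\asymp\ell_k$ on the last site of a $k$-block and $m_j\asymp1/\ell_k$ on the first. Indeed, there $x_j^{(i)}=\pm(1-\alpha_i)/2+O(L_k/L_i)$, and $s(\pm h)^{-2}=\alpha^{\mp1}$.

#### 3. A recursion for the block sums

The central estimate is that every $k$-block $B$ satisfies

$$\sum_{j\in B}m_j\asymp\sum_{j\in B}m_j^{-1}\asymp\Lambda^k\asymp\ell_k^z. \tag{10}$$

The reflection $x_j\to-x_{-j}$ maps blocks to blocks and $m$ to $1/m$. It is therefore enough to treat the first sum.

Let $\mathcal C$ run upward along the two rays $1/2+e^{\pm i\pi/4}\mathbb R_+$, on which $s^2$ has Gaussian decay. For $\{p,p'\}=\{1,\alpha\}$ define

$$I=\frac1i\int_{\mathcal C}s(\xi)^2d\xi,\qquad I_p=\frac1i\int_{\mathcal C}s(\xi)^2\sin\frac{\pi(2\xi-p')}{p}\,d\xi,$$

$$\sigma_p(x)=\frac1{2ip}\int_{\mathcal C}s(\xi)^2\cot\pi(\xi/p-x)\,d\xi.$$

For real $x$, the function $\sigma_p$ is $1$-periodic. It is uniformly bounded, since the contour can be moved locally away from an approaching pole.

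Shift the contour in $\sigma_p(x)$ to the left by $p'$, collect the residues, and apply Eq. (6). Then use the identity

$$[w(v)-w(u)]\cot\pi(u-v)=2\sin2\pi u+2\sin2\pi v \tag{11}$$

with $u=(\xi-p'/2)/p$ and $v=x+p'/2p$. The result is

$$\sum_{\substack{\xi\in(1/2-p',\,1/2)\\ \xi\equiv px\ (\mathrm{mod}\ p)}}s(\xi)^2=\frac{I_p+I\sin2\pi v}{p}+\sigma_p(x)-w(v)\,\sigma_p(x+p'/p). \tag{12}$$

Give each $i$-block inside $B$ the weight $\mu=\prod_{i\le n<k}s_n(x^{(n)})^{-2}$, and let $Z_i$ be the sum of these weights. Thus $Z_k=1$, $Z_0=\sum_Bm_j$ and $Z_{i-1}\asymp Z_i$.

For $0<i<k$, evaluate Eq. (12) at the coordinate $x$ of an $i$-block, multiply by $\mu$, and sum over the $i$-blocks of $B$. We do this for two choices of periods:

- For $(p,p')=(\alpha_{i-1},1)$, the points $-\xi$ are the coordinates of the sub-blocks. The left side sums to $Z_{i-1}$.
- For $(p,p')=(1,\alpha_i)$, only the last $i$-block of each $(i+1)$-block contributes. The left side sums to $Z_{i+1}$.

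In both cases $v\equiv x+\alpha_i/2$ and $p'/p\equiv\alpha_i$ modulo $1$. By Eq. (9), applied from level $i$, the weight of the next $i$-block in $B$ is $\mu w(v)$. The $\sigma_p$ terms therefore telescope. By (iii), the two end terms are $O(L_k/L_i)$, while $Z_i\gtrsim L_i/L_k$.

Multiply the first relation by $\alpha_{i-1}$ and subtract the second. The integrals are smooth in $\alpha$, so the terms containing $I$ cancel up to $O(L_i^{-2})Z_i$. We obtain

$$\alpha_*Z_{i-1}=(\kappa+e_i)Z_i+Z_{i+1},\qquad|e_i|\lesssim(L_k/L_i)^2,\qquad\kappa=(I_\alpha-I_1)\big|_{\alpha=\alpha_*}. \tag{13}$$

We show below that $\kappa=\varphi$. The number $\Lambda$ of Eq. (1) then solves $\alpha_*\Lambda=\kappa+1/\Lambda$. The positive quantities $X_i=Z_i+Z_{i+1}/(\alpha_*\Lambda)$ obey $X_{i-1}=\Lambda X_i[1+O(e_i)]$ and $X_{i-1}\asymp X_i$. Since $\sum_i|e_i|\lesssim1$, Eq. (10) follows.

#### 4. Evaluation of the coefficient

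Now let $\alpha=\alpha_*$ and $\beta=1+1/\alpha=2\varphi^2$. The special property of this value is that $\beta h=2$.

Substitute $\xi=y+Q$ in $I_\alpha-I_1$. Equation (8), together with Eq. (11) at $u=y$ and $v=-y/\alpha$, gives

$$\kappa=\frac1i\int_{\mathcal C-Q}s(y+Q)^2\left[\sin2\pi y-\sin\frac{2\pi y}{\alpha}\right]dy=\frac1{2i}\int_{\mathcal C-Q}\left[s(y+h)^2-s(y-h)^2\right]\cot(\pi\beta y)\,dy.$$

The cotangent has period $h$, so this is the integral of $s(\xi)^2\cot\pi\beta\xi$ around a strip. The enclosed poles are $-h$, $-h/2$, $0$ and $h/2$. With $u_0=s(-h/2)^2$,

$$\kappa=\frac{\alpha^{-1}+u_0+1+u_0^{-1}}{\beta}=1+\frac{u_0+u_0^{-1}}{\beta}. \tag{14}$$

To find $u_0$, put $P(y)=s(y-h/2)s(-y-h/2)$ and $c=Q-h/2$. Equation (8), the product-to-sum formulas and $\beta h=2$ give

$$P(y+h)-P(y-h)=-4\cos(\pi\alpha/2)\sin(\pi\beta y)\,s(c+y)s(c-y).$$

Divide by $\sin(\pi\beta y/2)$ and integrate upward along a line just left of the imaginary axis. The integrals converge because $Q>h$.

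On the left side, the denominator changes sign under shifts by $\pm h$. The poles at $0$ and $-h$ therefore give $-4i[P(0)-P(-h)]/\beta$. Here $P(0)=u_0$. Equation (8) at $y=-h/2$ gives $s(-3h/2)=s(h/2)$, so $P(-h)=1/u_0$.

On the right side, Eq. (7) with $\lambda=\pm Q/2$ gives

$$-8i\cos(\pi\alpha/2)\sqrt\alpha\,s(\alpha)s(1/2)s(-\alpha/2)=-4i\sqrt\alpha.$$

Hence $u_0-u_0^{-1}=\beta\sqrt\alpha=2\sqrt\varphi$. Thus $u_0=\varphi+\sqrt\varphi$, a unit familiar from Shintani's work on $\mathbb Q(\sqrt5)$ [17]. It follows that $u_0+u_0^{-1}=2\varphi$, and Eq. (14) gives $\kappa=\varphi$. This completes the proof of Eq. (10).

#### 5. The quasiparticle spectrum

Suppose that $\ell_k|\ln V|\lesssim1$. On the $r$-th $k$-block $B_r$ write

$$\psi_j=\theta_jf_j,\qquad\theta_j=\pm\sqrt{m_j}\,V^{j-r\ell_k-j_*},\qquad\hat f_r=f_{j_r}.$$

By (ii), $\theta_j^2\asymp m_j$. By Eq. (9), the signs can be chosen so that, for $j\in B_r$,

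$$f_j-\hat f_r=\sum_{j<i\le j_r}\frac{(A\psi)_{i-1}}{\theta_i},\qquad(\hat A\hat f)_r=\sum_{i\in B_{r+1}}\frac{(A\psi)_{i-1}}{\theta_i},\qquad\hat A=V^{\ell_k}\hat W-\hat T.$$

Here $\hat T$ is the periodic or antiperiodic shift. So $\hat A$ is the same model on $L_k$ sites, with $V$ replaced by $V^{\ell_k}$. The Cauchy-Schwarz inequality and Eq. (10) give

$$\|\hat A\hat f\|\lesssim\Lambda^{k/2}\|A\psi\|,\quad\ \|\psi\|\lesssim\Lambda^{k/2}\|\hat f\|+\Lambda^k\|A\psi\|,\quad\ \Lambda^{k/2}\|\hat f\|\lesssim\|\psi\|+\Lambda^k\|A\psi\|. \tag{15}$$

Let $\hat\omega_n$ be the singular values of $\hat A$. We claim that

$$\omega_n\asymp\Lambda^{-k}\hat\omega_n\quad(n\le L_k),\qquad\omega_n\gtrsim\Lambda^{-k}\quad(n>L_k). \tag{16}$$

For the lower bounds, first suppose that $\Lambda^k\omega_n$ is below a small constant. Then $\|\psi\|\lesssim\Lambda^{k/2}\|\hat f\|$ on the span of the first $n$ singular vectors. Hence $n\le L_k$, and the min-max principle gives $\hat\omega_n\lesssim\Lambda^k\omega_n$. If $\Lambda^k\omega_n$ is not small, the lower bounds follow from $\|\hat A\|\lesssim1$.

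For the upper bound, take $k\ge1$ and any $\hat f$. Let $B'$ be the first $(k-1)$-block of $B_{r+1}$. Extend $\hat f$ to $\psi$ by setting $(A\psi)_{i-1}=(\hat A\hat f)_r\,\theta_i^{-1}/\sum_{B'}\theta^{-2}$ for $i\in B'$, and zero for the other $i\in B_{r+1}$. Then $f=\hat f_{r+1}$ on the remaining sub-blocks. Equation (10) at level $k-1$ gives $\|A\psi\|^2\lesssim\Lambda^{-k}\|\hat A\hat f\|^2$ and $\|\psi\|^2\gtrsim\Lambda^k\|\hat f\|^2$. This proves Eq. (16).

Let $k_*$ be the first level with $\ell_k|\ln V|\ge\ln4$, or the last level if there is none. Then $1/\ell_{k_*}\asymp|\delta|+1/L$.

If $L_{k+1}<n\le L_k$ with $k<k_*$, Eq. (16) at levels $k$ and $k+1$ gives $\omega_n\asymp(n/L)^z$. For $n\le L_{k_*}$ we use level $k_*$, and there are three cases.

- If $L_{k_*}$ is bounded, set one diagonal entry of $\hat A$ to zero. This rank-one change gives a bounded matrix of determinant $\pm1$. Hence $\hat\omega_n\asymp1$ for $n\ge2$.
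- If $V^{\ell_{k_*}}\le1/4$, then $\hat\omega_n\in[1/2,3/2]$ for all $n$.
- If $V^{\ell_{k_*}}\ge4$ and $L_{k_*}$ is large, Eq. (5) with $a=0$ compares $\hat A$ with $\hat W$, up to an error $O(2^{-L_{k_*}})$. The values $|\hat W_r|$ are $2|\sin\pi y|$ on a uniform grid, covered once for odd $L$ and twice for even $L$. Hence $\hat\omega_n\asymp n/L_{k_*}$ for $n\ge3$.

This proves Eq. (2) for $\Delta=J$. The last case extends to $n=2$ when $L$ is odd. For even $L$ it extends to $n=2$ for the half of the phases with $\min_j|y_j|\ge1/2L$.

### B. Dynamical exponent for varying $\Delta$

Apply Eq. (5) with $a=1/V$ and $\rho=b/V$. Up to an error exponentially small in $L$, it gives $A=G_1(VW-T)G_2$, with $G_i^{\pm1}$ bounded. The singular values therefore change only by bounded factors, and Eq. (2) holds for all $J,\Delta>0$.

In summary, the phase-averaged gap satisfies

$$\overline{\Delta_g}\asymp\begin{cases}L^{-z},&|\delta|\lesssim1/L,\\ \delta^{z-1}/L,&\delta\gtrsim1/L,\\ |\delta|^{z},&-\delta\gtrsim1/L.\end{cases} \tag{17}$$

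At every fixed $\delta>0$ the gap exponent is exactly $1$. The intermediate values found in Ref. [9] describe the crossover at $L\delta\sim1$. Apart from bounded factors, this crossover depends on $\Delta$ only through $\delta$, in agreement with the data collapse observed there.

## IV. Quench dynamics

### A. One-way quench protocol

We take $\Delta=J$ and ramp $\delta=-t/\tau$ from a fixed $\delta_i>0$ to $\delta=-1$, starting in the ground state. The limit $L\to\infty$ is taken first, and terms that vanish in this limit are omitted. Constants may depend on $\delta_i$ but not on $\tau$.

Let $\mathcal U$ be the evolution operator and let $S=\mathrm{sgn}\,\mathcal H$. Put $\tilde S(\delta)=\mathcal U^\dagger S\,\mathcal U$ and $\|X\|_2^2=L^{-1}\mathrm{Tr}X^\dagger X$. The quasiparticle density at the end of the ramp is

$$n_{\rm ex}=\frac1{4L}\mathrm{Tr}\,[1+\tilde S(-1)][1-\tilde S(\delta_i)]=\frac18\|\tilde S(-1)-\tilde S(\delta_i)\|_2^2. \tag{18}$$

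Below, a prime on an operator denotes $\partial_V$. We write $\mathcal W=\mathcal H'$ and $\mathcal G=\mathcal G_E=(\mathcal H-iE)^{-1}$ for real $E$.

#### 1. Resolvent estimates

Equation (2) gives

$$\|\mathcal G\|_2^2\lesssim|E|^{1/z-2}\quad(\text{all }\delta),\qquad\|\mathcal G\|_2^2\lesssim\delta^{1-z}/|E|\quad(\delta>0). \tag{19}$$

For $\delta<0$ we found $\omega_1\gtrsim|\delta|^z$. There $|E|$ may be replaced by $|E|+|\delta|^z$, both in Eq. (19) and in $\|\mathcal G\|\lesssim1/|E|$.

Let $\Pi_k$ project both components onto the $k$-sites. By (iii) and Eq. (15),

$$\|\Pi_kv\|\lesssim\ell_k^{(1-z)/2}\left(\|v\|+\ell_k^z\|\mathcal Hv\|\right),\qquad\ell_k|\delta|\lesssim1. \tag{20}$$

For $v^2$ we used the reflection $j\to-j$, which turns $A^T$ into a matrix of the form $A$ and preserves the $k$-sites by (i).

Put $R=|\delta|+|E|^{1/z}$, and suppose that $\delta\le|E|^{1/z}$ and $\ell_k\gtrsim1/R$. Then $\|\mathcal G\|\lesssim R^{-z}$. Let $P_\omega$ project onto $|\mathcal H|\le\omega$. Since the $\Pi_k$ are nested, Eq. (20) gives $\|\Pi_kP_\omega\|^2\lesssim\omega^{1-1/z}$ for $\omega\ge R^z$. Summing over dyadic $\omega$ yields

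$$\|\Pi_k|\mathcal G|^{1/2}\|^2\lesssim R^{-1},\qquad\|\Pi_k\mathcal G\|^2\lesssim R^{-1-z}. \tag{21}$$

We now show that, for all $\delta$ and in both norms,

$$\|\partial_V^n\mathcal G\|\lesssim R^{-n}\|\mathcal G\|,\qquad n=1,2. \tag{22}$$

It suffices to write, for complex $V_1$ with $|V_1-V|\le cR$ and small $c$,

$$\mathcal H(V_1)=\mathcal D^T[\mathcal H(V)+\mathcal R]\mathcal D,\qquad\mathcal D=1+O(c),\qquad|\mathcal G|^{1/2}\mathcal R|\mathcal G|^{1/2}=O(c). \tag{23}$$

Indeed, since $|E|\|\mathcal G\|\le1$, a Neumann series then gives $\mathcal G(V_1)=\mathcal D^{-1}|\mathcal G|^{1/2}\mathcal B|\mathcal G|^{1/2}(\mathcal D^T)^{-1}$ with $\|\mathcal B\|\le2$. Hölder's inequality and Cauchy's estimate give Eq. (22).

If $|E|\ge1$ or $V\le1/4$, we can take $\mathcal D=1$. Two cases remain.

*Case $\delta\le|E|^{1/z}$.* Choose $k$ with $\ell_k\asymp1/R$. Let $n_j$ be the position of $j$ within its $k$-block, and let $\lambda=V_1/V$. Let $\mathcal D$ multiply $v^1_j$ by $\lambda^{-n_j}$ and $v^2_j$ by $\lambda^{n_{j+1}}$. Then $\mathcal R=\Pi_k\mathcal R\Pi_k$, and $\|\mathcal R\|\lesssim cR$ by (i). Equation (21) gives Eq. (23).

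*Case $\delta>|E|^{1/z}$.* Equation (5) with $a=0$ and $\rho=1/V$ gives $A=VG_1WG_2$, where the $G_i$ at all values of $V$ commute. So Eq. (23) holds with $\mathcal R=0$, provided that $\|\partial_V\ln G_i\|\lesssim1/\delta$ on the complex disc. This follows by integration from

$$|\Xi(\zeta)|\lesssim n_0^2,\qquad\Xi(\zeta)=\sum_{n\ge1}\frac{n\zeta^n}{1-q^{2n}},\qquad n_0=\lceil(1-|\zeta|)^{-1}\rceil,$$

where $q$ takes its limiting value. To prove this bound, note that $\Xi(\zeta)-\Xi(q^2\zeta)=\zeta/(1-\zeta)^2$. By Eq. (4), the points $q^{2m}$ with $0\le m\le n_0$ are separated by distances $\gtrsim1/n_0$. Hence $|\Xi(\zeta)-\Xi(q^{2m}\zeta)|\lesssim n_0^2$ for these $m$.

The average of $\Xi(q^{2m}\zeta)$ over $0\le m<n_0$ has modulus at most $2n_0^{-1}\sum_nn|\zeta|^n|1-q^{2n}|^{-2}$. This is also $\lesssim n_0^2$, because the same separation gives $\sum_{m\le n}|1-q^{2m}|^{-2}\lesssim n^2$. Equation (22) is proved.

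#### 2. Upper bound on the final defects

We use the approximate commutator method of gapless adiabatic theory [18]. Define

$$S_\eta=\frac1\pi\int_{|E|>\eta}\mathcal G\,dE=\frac2\pi\arctan\frac{\mathcal H}{\eta},\qquad\|S-S_\eta\|_2\lesssim\eta\|\mathcal G_\eta\|_2.$$

From $\mathcal G'=-\mathcal G\mathcal W\mathcal G$ and $\int_{|E|>\eta}\mathcal G^2dE=-2\eta\,\mathcal G_\eta^\dagger\mathcal G_\eta$ one finds

$$\pi S_\eta'=[\mathcal H,\mathcal Y]-2\eta\,\mathcal G_\eta^\dagger\mathcal G_\eta^{-1}\mathcal G_\eta',\qquad\mathcal Y=\int_{|E|>\eta}\mathcal G\mathcal G'\,dE+2\eta\,\mathcal G_\eta^\dagger\mathcal G_\eta'.$$

The factor $\mathcal G_\eta^\dagger\mathcal G_\eta^{-1}$ is unitary. Moreover,

$$\frac{d}{dt}\,\mathcal U^\dagger S_\eta\,\mathcal U=\dot V\,\mathcal U^\dagger S_\eta'\,\mathcal U,\qquad\frac{d}{dt}\,\mathcal U^\dagger\mathcal Y\,\mathcal U=\mathcal U^\dagger\left(i[\mathcal H,\mathcal Y]+\dot V\mathcal Y'\right)\mathcal U.$$

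Consider an interval of $\delta$ of length $O(d)$ on which $R\gtrsim d$ whenever $|E|\ge\eta$. Integration by parts and Eq. (22) bound the change of $\tilde S$ across it, in the norm $\|\cdot\|_2$, by a constant times

$$\sup_\delta\left[\Big(\eta+\frac1{\tau d}\Big)\|\mathcal G_\eta\|_2+\frac1{\tau d}\int_\eta^\infty\|\mathcal G_E\|\,\|\mathcal G_E\|_2\,dE\right].$$

Put $\hat\delta=\tau^{-1/(1+z)}$. Inserting Eq. (19) gives the following bounds.

| Interval of $\delta$ | Choice of $\eta$ | Change of $\tilde S$ |
|---|---|---|
| $[d,2d]$ | $1/\tau d$ | $\lesssim(\tau d^z)^{-1/2}$ |
| $[-\hat\delta,\hat\delta]$ | $\hat\delta^z$ | $\lesssim\hat\delta^{1/2}$ |
| $[-2d,-d]$ | $0$ | $\lesssim\tau^{-1}d^{-1/2-z}$ |

Summing over dyadic intervals, we obtain

$$\|\tilde S(\delta_i)-\tilde S(d)\|_2^2\lesssim\frac1{\tau d^z},\qquad\|\tilde S(-d)-\tilde S(-1)\|_2^2\lesssim\frac1{\tau^2d^{1+2z}}. \tag{24}$$

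At $d=\hat\delta$ both right sides equal $\hat\delta$. Equation (18) therefore gives $n_{\rm ex}\lesssim\hat\delta$.

#### 3. Lower bound on the final defects

We show that two Majorana modes joined by a very weak site cannot follow the ground state through the transition.

Fix a large $M$, then a much larger $K$, and take $\tau$ large. Set

$$d=K\hat\delta,\qquad d_1=M^2d,\qquad\eta=1/\tau d,$$

and choose a level $k'$ with $\ell:=\ell_{k'}\asymp M\tau d^z$. Then $d^z=K^{1+z}\eta$ and $d\ell\asymp MK^{1+z}$. The symbol $o(1)$ refers to $K\to\infty$ at fixed $M$. Constants depend on $M$ only where a subscript says so.

**Step 1: the two modes.** Let $j_-<j_0<j_+$ be consecutive $k'$-sites, where $j_0$ is not a $(k'+1)$-site. There are at least $3L/4\ell$ such sites $j_0$, and $|W_{j_0}|\asymp1/\ell$ by (i).

Let $\psi$ be the real unit vector supported on $(j_-,j_0]$ that obeys $\psi_{j+1}=VW_j\psi_j$ there. Let $\chi$ be the real unit vector supported on $[j_0,j_+)$ that obeys $\chi_{j-1}=VW_j\chi_j$. Put

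$$\Psi_\pm=(\psi,\pm\chi)/\sqrt2,\qquad\varepsilon=VW_{j_0}\psi_{j_0}\chi_{j_0}.$$

As $j_0$ varies, the vectors $\Psi_\pm$ form an orthonormal family. We estimate $\psi$; the estimates for $\chi$ follow by reflection.

For $\delta\in[d,d_1]$ choose $k$ such that $\hat V=V^{\ell_k}\in[V_0,V_0^5]$, where $V_0$ is a large absolute constant. Then $\ell_k\asymp1/\delta$. Number the $k$-blocks of $(j_-,j_0]$ from the right by $r=0,1,\dots$. By (i) and Eq. (4), there are $\gtrsim\delta\ell$ of them.

Let $p_r=\prod_{i=1}^r(\hat V\hat W_i)^{-2}$. The $y$ coordinates of blocks $0,\dots,r$ are separated by distances $\gtrsim1/r$, and block $0$ has the smallest $|y|$. So the $n$-th smallest of $|\hat W_1|,\dots,|\hat W_r|$ is $\gtrsim n/r$. Since $r!\ge(r/e)^r$,

$$(2\hat V)^{-2r}\le p_r\le(C/\hat V)^{2r}$$

with an absolute constant $C$. For large $V_0$, both $p_r$ and $p_r(\sum_{i\le r}p_i^{-1})^{1/2}$ decay geometrically.

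On block $r$ we have $\psi_j^2\asymp p_rm_j\Lambda^{-k}$. By (iii),

$$\psi_{j_0}^2\asymp\delta^{z-1},\qquad\psi_{j_-+1}^2\lesssim\delta^{z+1}e^{-2c\delta\ell},\qquad|\varepsilon|\asymp\delta^{z-1}/\ell\asymp_M\eta.$$

For any $v$, put $f_j=v^1_j/\psi_j$. As in Eq. (15), $|f_j-f_{j_0}|\le(\sum_{j<i\le j_0}\psi_i^{-2})^{1/2}\|\mathcal Hv\|$. Equation (10) and the geometric decay give

$$\sum_j\psi_j^2\,[1+\delta(j_0-j)]\,|f_j-f_{j_0}|\lesssim\delta^{-z}\|\mathcal Hv\|.$$

Also $\partial_V\psi_j=(j-\bar j)\psi_j/V$, where $\bar j=\sum_jj\psi_j^2=j_0+O(1/\delta)$. It follows that

$$v^1_{j_0}=\psi_{j_0}\left[\langle\psi,v^1\rangle+O(\delta^{-z}\|\mathcal Hv\|)\right],\qquad|\langle\partial_V\psi,v^1\rangle|\lesssim\delta^{-1-z}\|\mathcal Hv\|.$$

Now $\langle A\psi,v^2\rangle=VW_{j_0}\psi_{j_0}v^2_{j_0}-\psi_{j_-+1}v^2_{j_-}$. Use the reflected estimate for $v^2_{j_0}$ and Eq. (20) for $v^2_{j_-}$, and treat $\langle A^T\chi,v^1\rangle$ likewise. This gives

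$$|\langle(\mathcal H\mp\varepsilon)\Psi_\pm,v\rangle|+|\langle\dot\Psi_\pm,v\rangle|\lesssim\Big(\frac1{\delta\ell}+\frac1{\tau\delta^{1+z}}\Big)\|\mathcal Hv\|+\delta^ze^{-c\delta\ell}\|v\|=o(1)\,\|(\mathcal H-i\eta)v\|. \tag{25}$$

**Step 2: solutions stay at low energy.** Suppose that on some interval of $\delta$

$$\mathcal W=\mathcal H\Gamma_1+\Gamma_2\mathcal H+\mathcal R,\qquad\|\Gamma_i\|\lesssim d^{-1},\quad\|\Gamma_1'\|\lesssim d^{-2},\quad\|\mathcal R\|\lesssim E_0/d, \tag{26}$$

with $E_0\ge\eta$. For a solution $v$, the vector $\zeta=(\mathcal H+i\dot V\Gamma_1)v$ satisfies

$$\dot\zeta+i\mathcal H\zeta=\dot V\left[(\Gamma_1+\Gamma_2)\mathcal H+\mathcal R+i\dot V\Gamma_1'\right]v.$$

The right side has norm $\lesssim(\|\zeta\|+E_0\|v\|)/\tau d$. By Grönwall's inequality, $\|\mathcal Hv\|+E_0\|v\|$ grows by at most a constant factor while $\delta$ changes by $O(d)$.

On $[d,d_1]$, differentiating the factorization in the second case of Eq. (23) gives Eq. (26) with $\mathcal R=0$. There we take $E_0=\eta$.

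On $[-d,d]$ we take $E_0=d^z$. Integrating $\partial_E(E^2\mathcal G')$ gives

$$\mathcal W=E_0^2\mathcal G'_{E_0}+\int_{E_0}^\infty E\,(\mathcal H\mathcal G\mathcal G'+\mathcal G'\mathcal G\mathcal H)\,dE,$$

which has the form (26) by Eq. (22).

**Step 3: approach to the transition.** By duality, Eq. (25) gives $\|\mathcal G_\eta(\mathcal H\mp\varepsilon)\Psi_\pm\|=o(1)$. Since $|\varepsilon|\asymp_M\eta$, the spectral theorem gives

$$S\Psi_\pm=\pm\,\mathrm{sgn}(\varepsilon)\Psi_\pm+o(1). \tag{27}$$

Let $v_\pm$ be the solutions that start at $\delta=d_1$ from $(\pm\varepsilon-i\eta)\mathcal G_\eta\Psi_\pm=\Psi_\pm+o(1)$. By Step 2, $\|\mathcal Hv_\pm\|\lesssim_M\eta$ on $[d,d_1]$. Equation (25) then gives

$$\frac d{dt}\langle\Psi_\pm,v_\pm\rangle=\mp i\varepsilon\langle\Psi_\pm,v_\pm\rangle+o(1)\,\eta.$$

This stage lasts at most $M^2/\eta$. So at $\delta=d$, each $v_\pm$ equals $\Psi_\pm$ up to a phase and an error $o(1)$.

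**Step 4: crossing the transition.** Let $\Theta$ reverse the sign of $v^1_j$ on $(j_0,j_+]$ and of $v^2_j$ on $[j_0,j_+)$. Then $\Theta\Psi_+=\Psi_-$, so $|\langle v_-,\Theta v_+\rangle|=1+o(1)$ at $\delta=d$.

The commutator $[\mathcal H,\Theta]$ is supported on the $k'$-sites $j_0$ and $j_+$, and has norm $\lesssim1/\ell$. On $[-d,d]$, Step 2 gives $\|\mathcal Hv_\pm\|\lesssim d^z$. Equation (20), at a level with $\ell_k\asymp1/d$, then gives $\|\Pi_{k'}v_\pm\|^2\lesssim d^{z-1}$.

During the time $2\tau d$, the overlap $\langle v_-,\Theta v_+\rangle$ therefore changes by $O(\tau d^z/\ell)=O(1/M)$. At $\delta=-d$, the vector $\Theta v_+$ thus equals $v_-$ up to a phase and an error $O(M^{-1/2})+o(1)$.

On the other hand, Eq. (21) gives at $\delta=-d$

$$\|[S,\Theta]\|\le\frac1\pi\int\|\mathcal G[\mathcal H,\Theta]\mathcal G\|\,dE\lesssim\frac1{d\ell}=o(1).$$

Hence $\langle v_+,Sv_+\rangle-\langle v_-,Sv_-\rangle=O(M^{-1/2})+o(1)$ at $\delta=-d$. By Eq. (27), the same difference had modulus $2+o(1)$ at $\delta=d_1$.

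**Step 5: counting.** For large $M$ and $K$, each $j_0$ thus supplies two vectors $\mathcal U^\dagger\Psi_\pm$, taken at $\delta=d_1$, on which the expectations of $\tilde S(d_1)-\tilde S(-d)$ differ by at least $1$. All these vectors are orthonormal, so

$$\|\tilde S(d_1)-\tilde S(-d)\|_2^2\ge\frac{3}{8\ell}.$$

By Eq. (24), the squared changes before $d_1$ and after $-d$ are $O(1/M\ell)$ and $o(1)/\ell$, respectively. The triangle inequality and Eq. (18) give

$$n_{\rm ex}\gtrsim\frac1\ell\asymp\frac{\hat\delta}{MK^z}.$$

Since $M$ and $K$ do not depend on $\tau$, this completes the proof of Eq. (3).

## V. Conclusion

We have determined the dynamical exponent of the critical-localized transition of the p-wave-paired AAH model exactly. Rescaling lengths by $\varphi^3$ rescales energies by the positive root of $\Lambda^2=\varphi^4\Lambda+\varphi^3$. This gives $z\approx1.38872$ for every positive pairing amplitude, in agreement with the fitted value $1.388$ [8,9]. The two plateaus of Ref. [9] are the two limits of the single law $\overline{\Delta_g}\asymp L^{-1}(\delta+1/L)^{z-1}$.

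For $\Delta=J$ we have also proved the KZ law, with exponent $1/(1+z)\approx0.41863$ and no logarithmic correction, even though the ramp starts in a gapless phase. This agrees with the fit $0.420\pm0.008$ [9] and shows that the sub-regime with exponent $1/2$ is transient. Our dynamical proof does not cover $\Delta\ne J$ or the round-trip protocol.
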